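\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\noindent{\it Proof -- }}
\newcommand{\EndProof}{\hfill$\blacksquare$\par\bigskip}
\newcommand{\q}{{\bf q}}
\renewcommand{\t}{{\bf t}}
\newcommand{\Sym}{{\bf Sym}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\GG}{{\rm G}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\bl}{{\ast}}

\begin{document}

\title[Products of noncommutative Macdonald-like functions]
{On the multiplication of noncommutative Macdonald-like functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the product formula of Novelli, Tevlin and Thibon from their
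noncommutative Hall-Littlewood functions to their Macdonald-like basis with
two sequences of parameters. The resulting rule is free of cancellations. It
determines which structure constants are nonzero, and for which parameters in
$(-1,1)$ all of them are nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

Hall-Littlewood functions entered the theory of noncommutative symmetric
functions with the work of Hivert \cite{Hiv}. Analogues of Macdonald
polynomials were then proposed by Hivert, Lascoux and Thibon \cite{HLT} and by
Bergeron and Zabrocki \cite{BZ}. Lascoux, Novelli and Thibon \cite{LNT}
recognized both as specializations of a basis attached to the paths in a
binary tree. This basis and its dual factorize in a Grassmann algebra, so that
each structure constant is a product of simple factors.

Another Hall-Littlewood basis, interpolating between ribbons and
noncommutative monomial functions, is due to Tevlin \cite{Tev}, who announced
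a product formula for it. Novelli, Tevlin and Thibon \cite{NTT} related it to
the functions of \cite{NTW}, and deformed it into a Macdonald-like basis
$\JJ_I(\q,\t)$ with two sequences of parameters. They obtained the product
formula at $\q=0$ \cite[Theorem 7.2]{NTT}. For general $\q$, they expanded
$\JJ_I$ on two other bases and factorized the determinant of the Kostka
matrix. To our knowledge, neither the product nor the inverse expansions have
been described since.

\medskip
Our purpose is to remove the restriction $\q=0$.

We express the coefficient of $\JJ_K$ in $\JJ_I\JJ_J$ as a sum over certain
tableaux, each weighted by an explicit quotient of products of binomials
(Theorem \ref{main}). No cancellation occurs, and the nonzero coefficients
are characterized by a simple condition on descent sets. A large class of
coefficients, including all those of the Pieri products $\JJ_I\JJ_1$ and
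$\JJ_1\JJ_I$, are given by a single product. This cannot hold for all of them,
as one sees already on $\JJ_2\JJ_2$. The same tableaux give the dual basis and
the inverse Kostka matrix.

It follows that for real parameters in $(-1,1)$, the structure constants are
all nonnegative if and only if both sequences are weakly decreasing. This
covers $q_i=q^i$, $t_i=t^i$ with $0\le q,t<1$. The corresponding property of
ordinary Macdonald polynomials was raised as an open question by Matveev
\cite[Section 1.2]{Mat}. Our result is an analogue of it, and does not imply
it.

We work in the Grassmann formalism of \cite{LNT}. The $\JJ$-basis does not
come from a binary tree, but the duality argument of
\cite[Proposition 4.1]{LNT} can be adapted so as to extract the terms of
minimal length of an expansion, and symmetrically those of maximal length. The
key point is that when one extra factor is inserted into a basis element, only
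two lengths can occur, so that every term is of one of these two kinds. This
step is a nonsymmetric counterpart of knot insertion for splines
\cite{Boe,Ram}. The connection is explained in an appendix.

\section{Notations}

We follow \cite{NCSF1,NTT}. The ground field is $\KK={\mathbb Q}(\q,\t)$,
where $\q=(q_i)_{i\ge1}$ and $\t=(t_i)_{i\ge1}$ are commuting indeterminates,
and we put $q_0=t_0=1$. The component $\Sym_n$ of the algebra of
noncommutative symmetric functions has as a basis the ribbons $R_I$,
$I\vDash n$. A composition $I$ of $n\ge1$, with length $\ell(I)$ and descent
set $\Des(I)$, is encoded by the word $w(I)\in\{0,1\}^{N}$, $N=n-1$, whose
ones are at the positions in $\Des(I)$. The numbers of zeros and of ones of a
word $w$ are $|w|_0$ and $|w|_1$.

As in \cite{LNT}, $R_I$ is identified with the increasing product of the
Grassmann variables $\eta_d$, $d\in\Des(I)$. In other words,
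$\Sym_{N+1}=V^{\otimes N}$, where $V=\KK\oplus\KK\eta$. For a sequence
$Z=(z_1,\dots,z_N)$ in $V$, let
\begin{equation}
\Omega(Z)=z_1\otimes\cdots\otimes z_N=z_1(\eta_1)\cdots z_N(\eta_N).
\end{equation}
The multiplication rule of ribbons says that, in $\Sym$,
\begin{equation}\label{concat}
\Omega(Z)\,\Omega(Z')=\Omega(Z,1+\eta,Z').
\end{equation}
For $a,b\ge0$, we set
\begin{equation}
x_a=1+q_a\eta,\qquad y_b=t_b+\eta,
\end{equation}
so that $x_0=y_0=1+\eta$. With the bracket $[c+d\eta,c'+d'\eta]=cd'-dc'$,
\begin{equation}\label{brackets}
[x_a,y_b]=1-q_at_b,\qquad [x_a,x_j]=q_j-q_a,\qquad [y_j,y_b]=t_j-t_b.
\end{equation}

A \emph{pattern} is an element $u$ of $\{0,1,\bl\}^N$. The positions of the
letters $\bl$ are its \emph{blanks}, and the term \emph{word} is reserved for
patterns without blanks. For $0\le p\le N$, let
\begin{equation}
a_p(u)=\#\{i\le p\mid u_i=0\},\qquad b_p(u)=\#\{i>p\mid u_i=1\}.
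\end{equation}
The \emph{label} of a position $p$ is $x_{a_p(u)}$ if $u_p=0$, and
$y_{b_p(u)+1}$ if $u_p=1$. Thus the zeros are labelled $x_1,x_2,\dots$ from
the left, and the ones $y_1,y_2,\dots$ from the right. We denote by
$Z^u=(z^u_1,\dots,z^u_N)$ the sequence having the labels of $u$ outside the
blanks, and agreeing with $Z$ on the blanks. For a word $w$, it does not
depend on $Z$ and is written $Z(w)$. For example,
\begin{equation}
Z^{01\bl01\bl}=(x_1,y_2,z_3,x_2,y_1,z_6).
\end{equation}

\section{The Macdonald-like basis}

\subsection{The functions of \cite{NTT}}

For $w=w(I)$, put $\JJ'_I=\JJ'_w=\Omega(Z(w))$. By
\cite[Theorems 4.1 and 4.2]{NTT}, there is an algebra automorphism
$\theta_\t$ of $\Sym$, with polynomial coefficients, such that
\begin{equation}\label{theta}
\theta_\t^{-1}(S_n)=
\frac{\Omega(1+t_1\eta,\dots,1+t_{n-1}\eta)}{(1-t_1)\cdots(1-t_n)},
\end{equation}
where $S_n=R_n$ is the complete function. By \cite[Theorem 6.1]{NTT}, the
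Macdonald-like functions are
\begin{equation}
\JJ_I(\q,\t)=\theta_\t(\JJ'_I),
\end{equation}
and this may be taken as their definition. The Hall-Littlewood functions are
$\QQ_I(\t)=\JJ_I(0,\t)$. The Kostka matrix $A_n$ of \cite{NTT} has as its
columns the expansions of the $\JJ'_I$ on ribbons. For example,
\begin{equation}
\JJ'_{212}=(1+q_1\eta_1)(t_2+\eta_2)(t_1+\eta_3)(1+q_2\eta_4).
\end{equation}

The structure constants, defined by
\begin{equation}
\JJ_I\JJ_J=\sum_K c_{IJ}^K(\q,\t)\,\JJ_K,
\end{equation}
are the same for $\JJ$ and for $\JJ'$. We shall work with the latter.

\subsection{Comparison with the bases of \cite{LNT}}

In a basis attached to a binary tree, the $p$th factor depends only on
$w_1\cdots w_p$. In particular, the first factor takes two values. Here, the
basis of $\Sym_3$ is
\begin{equation}
x_1\otimes x_2,\qquad x_1\otimes y_1,\qquad y_1\otimes x_1,\qquad
y_2\otimes y_1,
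\end{equation}
and each of the two factors takes three values. So the product formula of
\cite[Proposition 4.2]{LNT} does not apply, from whichever end the words are
read.

On the other hand, the two ends play the same role. The \emph{mirror symmetry}
reverses patterns and sequences, and exchanges the letters $0$ and $1$, the
vectors $1$ and $\eta$ of $V$, and the sequences $\q$ and $\t$. It exchanges
$x_j$ with $y_j$ and $a_p$ with $b_{N-p}$. Hence it permutes the $\JJ'_w$,
and it reverses products by \eqref{concat}.

\section{Terms of extreme length}\label{secext}

Let $w$ be a pattern and $p$ a position which is not blank. We define two
linear forms on $V$ by
\begin{equation}\label{deflambda}
\lambda^\pm_p(w;z)=\frac{1}{1-q_at_b}\times
\begin{cases}
[z,y_b]&\text{if $w_p=0$},\\
[x_a,z]&\text{if $w_p=1$},
\end{cases}
\end{equation}
where
\begin{equation}
(a,b)=
\begin{cases}
(a_p(w),\ b_p(w)+1)&\text{for $\lambda^+$},\\
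(a_{p-1}(w)+1,\ b_{p-1}(w))&\text{for $\lambda^-$}.
\end{cases}
\end{equation}
In both cases, the label of $p$ is one of the vectors $x_a,y_b$. The form
takes the value $1$ on this vector and vanishes on the other one. The mirror
symmetry exchanges $\lambda^+$ and $\lambda^-$. For a word $w$, the products
\begin{equation}
L^\pm_w(Z)=\prod_{p=1}^N\lambda^\pm_p(w;z_p)
\end{equation}
are multilinear, and thus depend linearly on $\Omega(Z)$.

\begin{lemma}\label{vanish}
Let $w$ be a word with $|w|_1=k$.

{\rm(i)} If $(y_{k+1},\dots,y_1)$ is a subsequence of $Z$, then $L^+_w(Z)=0$.

{\rm(ii)} If $v$ is a word with $|v|_1\ge k$, then $L^+_w(Z(v))=\delta_{vw}$.
\end{lemma}

\Proof
(i) Let $u$ have ones at the positions of the subsequence, and blanks
elsewhere. The difference $d_p=b_p(w)-b_p(u)$ varies by at most $1$ at each
step, with $d_0=-1$ and $d_N=0$. So $d_{p-1}=-1$ and $d_p=0$ for some $p$.
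Then $u_p=1$, $w_p=0$ and $z_p=y_{b_p(w)+1}$, and the $p$th factor vanishes.

(ii) The case $|v|_1>k$ follows from (i). If $v=w$, all factors are equal to
$1$. If $|v|_1=k$ and $v\ne w$, let $p$ be the last position where these words
differ. Then $a_p(v)=a_p(w)$ and $b_p(v)=b_p(w)$, so that the label of $p$ in
$v$ is the vector annihilated by $\lambda_p^+(w;\cdot)$.
\EndProof

The matrix $(L^+_w(Z(v)))$ is therefore unitriangular when words are sorted by
their number of ones, which shows again that the $\JJ'_w$ form a basis. We
denote by $\GG_w(Z)$ the coefficient of $\JJ'_w$ in $\Omega(Z)$.

\begin{proposition}\label{extreme}
If $(y_k,\dots,y_1)$ is a subsequence of $Z$, then $\GG_w(Z)=0$ for $|w|_1<k$,
and $\GG_w(Z)=L^+_w(Z)$ for $|w|_1=k$.

If $(x_1,\dots,x_m)$ is a subsequence of $Z$, then $\GG_w(Z)=0$ for $|w|_0<m$,
and $\GG_w(Z)=L^-_w(Z)$ for $|w|_0=m$.
\end{proposition}

\Proof
By Lemma \ref{vanish}(ii), $\GG_w(Z)=L_w^+(Z)$ as soon as $\GG_v(Z)=0$ for all
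$v$ with $|v|_1<|w|_1$. By Lemma \ref{vanish}(i), $L_w^+(Z)=0$ for $|w|_1<k$.
The first statement follows by induction on $|w|_1$, and the second one is its
mirror image.
\EndProof

Note that these arguments remain valid for any values of the parameters,
$q_0$ and $t_0$ included, for which the denominators in \eqref{deflambda} are
nonzero.

\section{An order on patterns}

Let $u$ and $w$ be patterns of length $N$ such that every blank of $w$ is a
blank of $u$. The other blanks of $u$ are said to be \emph{filled}. For
$0\le p\le N$, put
\begin{equation}
\Delta_p(u,w)=(\alpha_p,\beta_p)=\bigl(a_p(w)-a_p(u),\ b_p(w)-b_p(u)\bigr).
\end{equation}
We always have $\alpha_0=\beta_N=0$. Since $a_p-b_p$ increases by $1$ at each
position which is not blank, and is unchanged at a blank,
\begin{equation}\label{flow}
\alpha_p-\beta_p=-\beta_0+\#\{\text{filled positions}\le p\}.
\end{equation}
In particular, the number of filled positions is $\alpha_N+\beta_0$.

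\begin{definition}\label{deford}
The \emph{contact set} $C(u,w)$ is the set of $p\in[0,N]$ such that
$\alpha_p=\beta_p=0$. We write $u\preceq w$ if all the $\alpha_p$ and
$\beta_p$ are nonnegative, and $C(u,w)$ is an interval, possibly empty.

If moreover exactly one position is filled, we call $u\to w$ a \emph{step}.
Its \emph{sign} is $+$ if $(\alpha_N,\beta_0)=(1,0)$, and $-$ if
$(\alpha_N,\beta_0)=(0,1)$.
\end{definition}

A step may change letters of $u$ outside the filled position. For example,
\begin{equation}\label{exord}
\begin{array}{c|c|c|c|c|l}
u&w&\alpha&\beta&C(u,w)&\\ \hline
01\bl&001&(0,0,1,1)&(0,0,1,0)&\{0,1\}&\text{a step of sign $+$}\\
0\bl\bl&001&(0,0,1,1)&(1,1,1,0)&\emptyset&u\preceq w\\
10\bl&010&(0,1,0,1)&(0,1,0,0)&\{0,2\}&u\not\preceq w
\end{array}
\end{equation}
If $p$ is a blank of both patterns, then $\Delta_{p-1}=\Delta_p$, so that
deleting this position has no effect on the relation $u\preceq w$.

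\begin{proposition}\label{chain}
One has $u\preceq w$ if and only if $w$ can be reached from $u$ by a sequence
of steps.
\end{proposition}

\Proof
If $u\preceq v\preceq w$, then $\Delta(u,w)=\Delta(u,v)+\Delta(v,w)$ is
nonnegative, and $C(u,w)=C(u,v)\cap C(v,w)$ is an interval. So $\preceq$ is
transitive, and the condition is sufficient.

Conversely, let $u\preceq w$. We argue by induction on the number of filled
positions. If there is none, $C(u,w)$ contains $0$ and $N$, hence all of
$[0,N]$, and $u=w$. Otherwise, it is enough to find $v$ such that
$u\preceq v\to w$. Deleting the common blanks, we may assume that $w$ is a
word, and by mirror symmetry that $\alpha_N\ge1$.

Let $s$ be the last blank of $u$. By \eqref{flow},
$\alpha_p=\beta_p+\alpha_N\ge\alpha_N$ for $p\ge s$. In particular
$a_s(w)\ge1$, and there is a greatest $r\le s$ with $w_r=0$. Let $v'$ be
obtained from $w$ by replacing the factor $w_r\cdots w_s=01^{s-r}$ by
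$1^{s-r}\bl$. Then
\begin{equation}
\Delta_p(v',w)=
\begin{cases}
(0,0)&\text{if $p<r$},\\
(1,1)&\text{if $r\le p<s$},\\
(1,0)&\text{if $p\ge s$},
\end{cases}
\end{equation}
so that $v'\to w$ is a step. For $r\le p<s$, the letters $w_{p+1},\dots,w_s$
are all equal to $1$ while $u_s=\bl$, whence
$\alpha_p\ge\alpha_s\ge\alpha_N$ and $\beta_p\ge\beta_s+1\ge1$. Therefore
$\Delta(u,v')=\Delta(u,w)-\Delta(v',w)$ is nonnegative, and
$C(u,w)\subseteq[0,r-1]$.

If $\alpha_N\ge2$, the first component of $\Delta_p(u,v')$ is positive for all
$p\ge r$. Then $C(u,v')=C(u,w)$, and we take $v=v'$.

If $\alpha_N=1$, the set $C(u,v')$ contains $N$. Let $c$ be its least element,
and put
\begin{equation}
v=v'_1\cdots v'_c\,u_{c+1}\cdots u_N.
\end{equation}
Formula \eqref{flow} for the pair $(u,v')$ shows that $u$ and $v'$ have the
same blanks after $c$, so that $s$ is the only blank of $v$. Since
$\Delta_c(u,v')=(0,0)$, the numbers $a_p(v),b_p(v)$ are those of $v'$ for
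$p\le c$, and those of $u$ for $p\ge c$. Thus $\Delta(u,v)$ and $\Delta(v,w)$
are nonnegative, $C(u,v)=[c,N]$, and
\begin{equation}
C(v,w)=[0,\min(c,r-1)]\cup\bigl(C(u,w)\cap[c,N]\bigr).
\end{equation}
If $c\ge r$, this is $[0,r-1]$. If $c<r$, then $c\in C(u,w)$, and this is the
union of two intervals containing $c$. In both cases, $u\preceq v\to w$.
\EndProof

\section{Expansions on the $\JJ$-basis}

\subsection{Insertion of one factor}

The \emph{weight} of a step $u\to w$ of sign $\epsilon$ is
\begin{equation}\label{defpsi}
\psi(u\to w;Z)=\prod_{p\,:\,w_p\ne\bl}\lambda_p^\epsilon(w;z^u_p).
\end{equation}

\begin{theorem}\label{insertion}
Let $s$ be a blank of a pattern $u$. Then, for any $Z$,
\begin{equation}
\Omega(Z^u)=\sum_w\psi(u\to w;Z)\,\Omega(Z^w),
\end{equation}
where the sum is over the steps $u\to w$ which fill $s$.
\end{theorem}

\Proof
The other blanks carry the same tensor factors in all terms, and can be
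deleted. So $u$ has $m$ zeros and $k$ ones, with $m+k=N-1$. By Proposition
\ref{extreme}, $\GG_w(Z^u)$ vanishes unless $|w|_1=k$ or $|w|_0=m$, and is
then equal to $L^+_w(Z^u)$ or $L^-_w(Z^u)$, respectively. It remains to see
that $u\preceq w$ whenever this product is nonzero.

By symmetry, assume that $|w|_1=k$, that is, $\beta_0=0$. By \eqref{flow},
\begin{equation}\label{flowplus}
\alpha_p=\beta_p\quad(p<s),\qquad\alpha_p=\beta_p+1\quad(p\ge s).
\end{equation}
For $p\ne s$, the bracket in $\lambda^+_p(w;z^u_p)$ is, by \eqref{brackets},
\begin{equation}\label{table}
\begin{array}{c|c|c}
&w_p=0&w_p=1\\ \hline
u_p=0&1-q_{a_p(u)}t_{b_p(w)+1}&q_{a_p(u)}-q_{a_p(w)}\\
u_p=1&t_{b_p(u)+1}-t_{b_p(w)+1}&1-q_{a_p(w)}t_{b_p(u)+1}
\end{array}
\end{equation}
Suppose that none of these brackets vanishes. The inequality
$\beta_{p-1}<\beta_p$ holds only if $(u_p,w_p)=(1,0)$. In this case
$\beta_{p-1}=\beta_p-1$, and \eqref{table} shows that $\beta_p\ne0$. Starting
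from $\beta_N=0$, we get $\alpha_p\ge\beta_p\ge0$ for all $p$.

Next, let $p\ge1$ belong to $C(u,w)$. Then $p<s$ by \eqref{flowplus}, and
\eqref{table} forces $u_p=w_p$, so that $p-1\in C(u,w)$. Hence $C(u,w)$ is an
interval.
\EndProof

\subsection{Tableaux}

Fix an arbitrary ordering $s_1,\dots,s_f$ of the blanks of $u$. For a word
$w$, a \emph{tableau} from $u$ to $w$ is an array $T$ whose rows are patterns
\begin{equation}
u=u^{(0)}\to u^{(1)}\to\cdots\to u^{(f)}=w,
\end{equation}
the $i$th step filling $s_i$. Its weight $\psi(T;Z)$ is the product of the
weights of its steps. Let $\Tab(u,w)$ be the set of these tableaux.

\begin{theorem}\label{expansion}
For any sequence $Z$, pattern $u$ and word $w$,
\begin{equation}\label{eqexp}
\GG_w(Z^u)=\sum_{T\in\Tab(u,w)}\psi(T;Z).
\end{equation}
In particular, the sum does not depend on the ordering of the blanks, and it
vanishes unless $u\preceq w$.
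\end{theorem}

\Proof
Apply Theorem \ref{insertion} to $s_1,\dots,s_f$ in turn, and use Proposition
\ref{chain} for the last assertion.
\EndProof

For $u=\bl^N$, we have $Z^u=Z$, and \eqref{eqexp} describes the basis of
$QSym$ dual to $(\JJ'_K)$. For example, the tableaux $\bl\bl\to0\bl\to01$ and
$\bl\bl\to1\bl\to01$ give
\begin{equation}
\GG_{01}(z_1,z_2)=
\frac{[z_1,y_1]\,[x_2,z_2]}{(1-q_1t_1)(1-q_2t_1)}
+\frac{(t_1-t_2)\,[x_1,z_1]\,[x_1,z_2]}{(1-q_1t_1)^2(1-q_1t_2)}.
\end{equation}
Taking $z_p=\eta$ for $p\in\Des(I)$ and $z_p=1$ otherwise, we get the entry
$(K,I)$ of $A_n^{-1}$, where $w=w(K)$. Similarly, by \eqref{concat} and
\eqref{theta}, $\theta_\t^{-1}(S_{i_1}\cdots S_{i_r})$ is a scalar multiple of
some $\Omega(Z)$, so that \eqref{eqexp} expands the products of complete
functions on the $\JJ$-basis.

\subsection{Coefficients given by a single product}

The sum \eqref{eqexp} can be evaluated whenever the contact set is not empty.

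\begin{theorem}\label{contact}
Let $u$ be a pattern, $w$ a word, and $p\in C(u,w)$. Then
\begin{equation}
\GG_w(Z^u)=\prod_{i\le p}\lambda_i^-(w;z_i^u)\,
\prod_{i>p}\lambda_i^+(w;z_i^u).
\end{equation}
\end{theorem}

\Proof
Let $a=a_p(u)=a_p(w)$ and $b=b_p(u)=b_p(w)$. Cutting after position $p$, write
$w=w'w''$ and $\Omega(Z^u)=F'\otimes F''$. Let $(E'_{v'})$ be the $\JJ'$-basis
of $V^{\otimes p}$ with $t_j$ replaced by $t_{j+b}$ for all $j\ge0$, and let
$(E''_{v''})$ be that of $V^{\otimes(N-p)}$ with $q_j$ replaced by $q_{j+a}$.
The factors of $F'$ include $x_1,\dots,x_a$, and those of $F''$ include
$y_b,\dots,y_1$, in this order. By Proposition \ref{extreme}, $F'\otimes F''$
is a combination of the $E'_{v'}\otimes E''_{v''}$ with $|v'|_0\ge a$ and
$|v''|_1\ge b$.

Suppose that $|v'|_0>a$, and let $v$ be the pattern of length $N$ consisting
of the zeros of $v'$, with blanks everywhere else. The tensor
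$E'_{v'}\otimes E''_{v''}$ is of the form $\Omega(Y^v)$, and $a_p(v)>a_p(w)$.
By Theorem \ref{expansion}, it does not involve $\JJ'_w$. Symmetrically, the
terms with $|v''|_1>b$ do not contribute.

For the remaining terms, $E'_{v'}\otimes E''_{v''}=\JJ'_{v'v''}$. So
$\GG_w(Z^u)$ is the coefficient of $E'_{w'}$ in $F'$, multiplied by that of
$E''_{w''}$ in $F''$. By Proposition \ref{extreme}, these are given by
$L^-_{w'}$ and $L^+_{w''}$ with the shifted parameters, which are the two
products of the statement.
\EndProof

\section{Multiplicative structure}

\subsection{The product rule}

By \eqref{concat}, $\JJ'_I\JJ'_J=\Omega(Z)$, where
\begin{equation}
Z=Z(I,J)=\bigl(Z(w(I)),\,1+\eta,\,Z(w(J))\bigr).
\end{equation}
Let $u=u(I,J)$ be the pattern having a $0$ at the leftmost occurrence in $Z$
of each $x_a$ ($a\ge1$), a $1$ at the rightmost occurrence of each $y_b$
($b\ge1$), and blanks elsewhere. For example,
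\begin{equation}
Z(211,31)=(x_1,y_2,y_1,1+\eta,x_1,x_2,y_1),\qquad u(211,31)=01\bl\bl\bl01.
\end{equation}
Each $x_a$ with $a\ge2$ has an $x_{a-1}$ on its left, and each $y_b$ with
$b\ge2$ has a $y_{b-1}$ on its right. Hence $Z^u=Z$, and every blank $s$ of
$u$ satisfies
\begin{equation}\label{tame}
z_s=x_j\ \text{ with }\ 0\le j\le a_s(u),\quad\text{or}\quad
z_s=y_j\ \text{ with }\ 0\le j\le b_s(u).
\end{equation}

Let us call \emph{positive binomials} the polynomials $q_i-q_j$ and $t_i-t_j$
for $0\le i<j$, and $1-q_at_b$ for $(a,b)\ne(0,0)$. We can now state the main
result.

\begin{theorem}\label{main}
Let $I,J,K$ be compositions with $|K|=|I|+|J|$, and put $Z=Z(I,J)$, $u=u(I,J)$,
$w=w(K)$.

{\rm(i)} For any ordering of the blanks of $u$,
\begin{equation}\label{rule}
c_{IJ}^K(\q,\t)=\sum_{T\in\Tab(u,w)}\psi(T;Z).
\end{equation}
Every term is a product of positive binomials, divided by a product of factors
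$1-q_at_b$ with $a,b\ge1$.

{\rm(ii)} One has $c_{IJ}^K\ne0$ if and only if $u\preceq w$.

{\rm(iii)} If $p\in C(u,w)$, then
\begin{equation}\label{single}
c_{IJ}^K(\q,\t)=\prod_{i\le p}\lambda_i^-(w;z_i)\,
\prod_{i>p}\lambda_i^+(w;z_i).
\end{equation}
\end{theorem}

\Proof
Formulas \eqref{rule} and \eqref{single} are instances of Theorems
\ref{expansion} and \ref{contact}. Let us examine the weight of a step
$v\to v'$ of a tableau, filling a position $s$. Since $u\preceq v$, property
\eqref{tame} holds with $v$ in place of $u$. By symmetry, we may assume that
the sign is $+$. Then \eqref{flowplus} and \eqref{table} apply to the pair
$(v,v')$, to which $\alpha$ and $\beta$ now refer, and $C=C(v,v')$ is an
interval containing $0$.

Let $p\ne s$ be a position which is not blank. If $v_p=v'_p$, the entry of
\eqref{table} is a positive binomial. If $(v_p,v'_p)=(1,0)$, this is again
the case, as $\beta_p=\beta_{p-1}+1>0$. If $(v_p,v'_p)=(0,1)$, then
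$\alpha_{p-1}=\alpha_p+1>0$. So $p-1\notin C$, and therefore $p\notin C$.
Since $\alpha_p\ge\beta_p$, we get $\alpha_p>0$, as required.

At $p=s$, put $a=a_s(v')$ and $b=b_s(v')+1$. We have $a>a_s(v)$ by
\eqref{flowplus}, and $b>b_s(v)$. By \eqref{tame} and \eqref{brackets}, both
$[z_s,y_b]$ and $[x_a,z_s]$ are positive binomials.

The denominator at $p$ is $1-q_{a_p(v')}t_{b_p(v')+1}$. If $a_p(v')=0$, then
$\alpha_p=0$, so that $p$ and $p-1$ belong to $C$. In this case $p$ has the
same label in $v$ and $v'$, and the whole factor is $1$. This proves (i).

If $c_{IJ}^K\ne0$, then $u\preceq w$ by Theorem \ref{expansion}. Conversely,
if $u\preceq w$, Proposition \ref{chain} provides an ordering of the blanks
for which $\Tab(u,w)$ is not empty. By (i), all terms of \eqref{rule} are
positive at $q_i=t_i=2^{-i}$, so that their sum is nonzero.
\EndProof

The proof uses only $Z^u=Z$ and \eqref{tame}. So the theorem holds, with the
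same definition of $u$, for a product of any number of $\JJ$-functions.

Part (iii) applies with $p=0$ when $\ell(K)=\max(\ell(I),\ell(J))$, and with
$p=N$ when $|K|-\ell(K)=\max(|I|-\ell(I),|J|-\ell(J))$. If $u$ has only one
blank, then $\alpha_N+\beta_0=1$, and these two cases cover all the nonzero
terms. This gives Pieri rules.

\begin{corollary}\label{pieri}
Suppose that $I$ or $J$ is $(1)$, or that one of them is a row $(m)$ and the
other one a column $(1^n)$. Then
\begin{equation}
\JJ_I\JJ_J=\sum_{K\,:\,u\to w(K)}\psi(u\to w(K);Z)\,\JJ_K,
\end{equation}
where $u=u(I,J)$ and $Z=Z(I,J)$. Each of these coefficients is the nonzero
product \eqref{defpsi}.
\end{corollary}

For example,
\begin{equation}
\JJ_{21}\JJ_1=\frac{1-t_1}{1-q_2t_1}\JJ_{22}
+\frac{(1-q_2)(t_1-t_2)}{(1-q_2t_1)(1-q_2t_2)}\JJ_{31}
+\frac{1-q_2}{1-q_2t_2}\JJ_{211},
\end{equation}
and the last line of \eqref{exord} shows that $\JJ_{22}$ does not occur in
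$\JJ_{12}\JJ_1$.

\subsection{A coefficient which does not factorize}

For $I=J=(2)$, we have $Z=(x_1,1+\eta,x_1)$ and $u=0\bl\bl$. The words $000$,
$010$ and $011$ have a contact with $u$. The word $001$ has none, and is
reached by the two tableaux $0\bl\bl\to00\bl\to001$ and
$0\bl\bl\to01\bl\to001$. Thus,
\begin{equation}
\begin{split}
\JJ_2\JJ_2={}&\frac{(1-t_1)(1-q_1t_1)}{(1-q_2t_1)(1-q_3t_1)}\JJ_4
+\frac{(1-q_2)(1-q_1t_1)}{(1-q_2t_1)^2}\JJ_{22}\\
&+\left(\frac{(1-t_1)(q_1-q_3)}{(1-q_2t_1)(1-q_3t_1)}
+\frac{(1-q_2)(q_1-q_2)(t_1-t_2)}{(1-q_2t_1)^2(1-q_2t_2)}\right)\JJ_{31}\\
&+\frac{(1-q_2)(q_1-q_2)}{(1-q_2t_1)(1-q_2t_2)}\JJ_{211}.
\end{split}
\end{equation}

\begin{proposition}
The coefficient $c_{2,2}^{31}$ is not a quotient of products of binomials.
\end{proposition}

\Proof
Over the denominator $(1-q_2t_1)^2(1-q_2t_2)(1-q_3t_1)$, its numerator is
$D=(q_1P+Q)-q_3(P+t_1Q)$, where
\begin{equation}
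\begin{split}
P&=(1-t_1)(1-q_2t_1)(1-q_2t_2),\\
Q&=(1-q_2)(q_1-q_2)(t_1-t_2).
\end{split}
\end{equation}
A factor of $D$ not involving $q_3$ divides $q_1P+Q$ and $P+t_1Q$, hence
$(1-q_1t_1)P$ and $(1-q_1t_1)Q$. As $P$ and $Q$ are coprime, it divides
$1-q_1t_1$. But this irreducible polynomial does not divide $P+t_1Q$, as seen
at $q_1=t_1=1$. Being of degree $1$ in $q_3$, $D$ is therefore irreducible. It
is not a binomial, since it contains the monomials $q_1$, $q_3$ and $q_1t_2$.
As the exponent vectors of these monomials are not collinear, $D$ does not
divide a binomial either.
\EndProof

We do not know whether an empty contact set always prevents such a
factorization of a nonzero coefficient.

\subsection{Positivity}

For real values of the $q_i$ and $t_i$ ($i\ge1$) in $(-1,1)$, no denominator
in \eqref{theta} or \eqref{deflambda} vanishes, so that the $\JJ_I$ still form
a basis.

\begin{theorem}
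Let $q_i,t_i\in(-1,1)$ for all $i\ge1$. The $c_{IJ}^K$ are all nonnegative if
and only if
\begin{equation}
q_1\ge q_2\ge q_3\ge\cdots\qquad\text{and}\qquad t_1\ge t_2\ge t_3\ge\cdots.
\end{equation}
If all these inequalities are strict, then $c_{IJ}^K>0$ exactly when
$u(I,J)\preceq w(K)$.
\end{theorem}

\Proof
Under the weak (resp. strict) inequalities, positive binomials take
nonnegative (resp. positive) values, and Theorem \ref{main} applies.

Conversely, let $a\ge1$, $I=(1)$, $J=(a+1)$ and $K=(a+1,1)$. Then
$Z=(x_0,x_1,\dots,x_a)$, $u=\bl0^a$, $w=0^a1$, and \eqref{single} with
$p=a+1$ gives
\begin{equation}
c_{IJ}^K=\frac{q_a-q_{a+1}}{1-q_{a+1}t_1}
\prod_{i=1}^a\frac{1-q_{i-1}t_1}{1-q_it_1}
=\frac{(1-t_1)(q_a-q_{a+1})}{(1-q_at_1)(1-q_{a+1}t_1)}.
\end{equation}
This has the sign of $q_a-q_{a+1}$. Its mirror image is a structure constant
having the sign of $t_a-t_{a+1}$.
\EndProof

\subsection{The Hall-Littlewood specialization}

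Let us see how the tableaux disappear at $\q=0$. Then $x_a=1$ for all
$a\ge1$, so that for a word $v$ with $k$ ones,
\begin{equation}
z\otimes\JJ'_v=[z,y_{k+1}]\,\JJ'_{0v}+[1,z]\,\JJ'_{1v}.
\end{equation}
Apply Theorem \ref{expansion} to $Z=Z(I,J)$ and $u=\bl^N$, filling the blanks
from right to left. By the above identity, a step of nonzero weight writes one
letter and changes nothing else. Only one tableau remains, and for $w=w(K)$,
\begin{equation}
c_{IJ}^K(0,\t)=\prod_{w_p=0}[z_p,y_{b_p(w)+1}]\prod_{w_p=1}[1,z_p].
\end{equation}
This is the pairing with the dual basis of \cite[Theorem 7.1]{NTT}, from which
the product formula \cite[Theorem 7.2]{NTT} is read. For example, with
$I=(211)$, $J=(21)$ and $K=(331)$, we have $Z=(1,y_2,y_1,y_0,1,y_1)$ and
$w=001001$. The coefficient of $\QQ_{331}$ in $\QQ_{211}\QQ_{21}$ is thus
$(t_2-t_3)(1-t_2)$, in agreement with \cite{NTT}.

\section{Appendix: sums over a given length, and splines}

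Consider the linear map sending $\Omega(Z)$ to the polynomial
$z_1(\eta)\cdots z_N(\eta)$ in one ordinary variable. The image of $\JJ'_w$
depends only on $m=|w|_0$ and $k=|w|_1$. It is $X_mY_k$, where
\begin{equation}
X_m=\prod_{a=1}^m(1+q_a\eta),\qquad Y_k=\prod_{b=1}^k(t_b+\eta).
\end{equation}
The roots of $X_mY_k$ are $N$ consecutive terms of the sequence
\begin{equation}
\dots,\ -1/q_2,\ -1/q_1,\ -t_1,\ -t_2,\ \dots
\end{equation}
Such polynomials are dual to the B-splines having this sequence as knots
\cite{Mar,Ram}. The image of Theorem \ref{insertion} is the two-term relation
underlying knot insertion \cite{Boe}, which expresses $zX_mY_k$ in terms of
$X_{m+1}Y_k$ and $X_mY_{k+1}$. The classical formula for discrete B-splines as
divided differences (see \cite{CLR}) translates as follows.

\begin{proposition}
Let $g(\eta)$ be the product of the entries of $Z(I,J)$, and let
$m+k=|I|+|J|-1$. Then
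\begin{equation}
\sum_{\ell(K)=k+1}c_{IJ}^K=\sum_{b=1}^{k+1}
\frac{(1-q_{m+1}t_{k+1})\,g(-t_b)}
{\prod_{a=1}^{m+1}(1-q_at_b)\,\prod_{1\le j\le k+1,\ j\ne b}(t_j-t_b)}.
\end{equation}
\end{proposition}

\Proof
Call $\gamma_k$ the left-hand side and put $N=m+k$, so that
$g=\sum_j\gamma_jX_{N-j}Y_j$. Divide by $X_{m+1}Y_{k+1}$, and sum the residues
at $-t_1,\dots,-t_{k+1}$. The terms with $j>k$ are regular at these points.
Those with $j<k$ have no other pole and are $O(\eta^{-2})$ at infinity, so
that they contribute $0$. The term $j=k$ contributes
$\gamma_k/(1-q_{m+1}t_{k+1})$.
\EndProof

Theorem \ref{main} can therefore be regarded as a positive refinement, indexed
by compositions, of these discrete B-splines.

\end{document}
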